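\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{que}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sq}{\operatorname{sq}}

\title[Magic squares of squares of order four]
{Magic squares of squares of order four:\\
real density and the Hilbert property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The $4\times4$ magic squares of squares are parametrized by a
Calabi--Yau sevenfold $X$, an intersection of eight quadrics in
$\PP^{15}$. We prove that $X(\Q)$ is dense in $X(\R)$, and in
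particular Zariski dense. Thus every real magic square of order four
with nonnegative entries is a limit of magic squares whose entries are
distinct squares of rational numbers. The rational points remain dense
after the removal of any thin set, so $X$ has the Hilbert property over
$\Q$, although it is not unirational. The proof uses sixty-four
genus-one fibrations of $X$. We show that their fibres span the tangent
space, and we find points of infinite order on the fibres through Latin
squares.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An old Diophantine problem is to fill an $n\times n$ array with distinct
perfect squares so that all rows, all columns and both diagonals have
the same sum. The first such \emph{magic square of squares},
\begin{equation}\label{eq:euler}
\begin{pmatrix}
68^2&29^2&41^2&37^2\\
17^2&31^2&79^2&32^2\\
59^2&28^2&23^2&61^2\\
11^2&77^2&8^2&49^2
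\end{pmatrix},
\end{equation}
was sent by Euler to Lagrange in 1770; see \cite{Boyer}. It belongs to a
parametric family in which the square roots, taken with suitable signs,
form a matrix with orthogonal rows. Euler's construction was extended to
order $8$ by M\"uller \cite{Muller}, and squares of this special kind
are now known in every order $n\geq4$ \cite{Householder}.

V\'arilly-Alvarado \cite{VA} considered the problem through the variety
$X_n\subset\PP^{n^2-1}$ of all solutions, which is cut out by $2n$
quadrics. The surface $X_3$ is of general type and contains only
finitely many curves of genus $0$ or $1$ \cite{BTVA}. On the other hand,
$X_4$ is a Calabi--Yau sevenfold and $X_n$ is Fano for $n\geq5$, and
these varieties are expected to have many rational points; see Auel and
Singer \cite[Introduction]{AuelSinger}. For large $n$ this is confirmed
by the circle method. Rome and Yamagishi \cite{RomeYamagishi} applied it
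for $n\geq36$, and Flores \cite{Flores} obtained an asymptotic formula
of order $B^{n^2-4n}$ for the number of solutions of size at most $B$
whenever $n\geq9$.

We treat the boundary case $n=4$, where this exponent is zero. Euler's
method does not decide how large the set of rational points is, because
the matrices with orthogonal rows of equal length form, up to scaling, a
variety of dimension only $6$. The expectation above leads to the
following question, which to our knowledge has not been answered.

\begin{que}
Are the magic squares of squares of order four Zariski dense in $X_4$?
Are they dense in $X_4(\R)$?
\end{que}

We answer both parts affirmatively. Writing $X=X_4$, we prove that
\[
\overline{X(\Q)}=X(\R)
\]
(Theorem~\ref{thm:real}). Hence every real magic square of order four
with nonnegative entries can be approximated by magic squares of
distinct rational squares (Corollary~\ref{cor:approx}). No formula in
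rational functions can produce such a set of solutions, since $X$ is not
unirational (Proposition~\ref{prop:geometry}).

We also prove that the complement in $X(\Q)$ of any thin set is still
dense in $X(\R)$ (Theorem~\ref{thm:hilbert}). In particular, $X$ has the
Hilbert property over $\Q$. Our method is specific to order four, and we
do not settle the Fano cases $5\leq n\leq8$.

The starting point is that six of the eight equations of $X$ can be
written in the form $a^2+b^2=c^2+d^2$. Choosing a ruling on each of
these six quadrics gives a fibration of $X$ in curves of genus one, and
there are $2^6$ choices. The use of several genus-one fibrations to
obtain real density goes back to Swinnerton-Dyer's work on the Fermat
quartic surface \cite{SD}. Logan, McKinnon and van Luijk \cite{LMvL}
developed it for diagonal quartic surfaces, where the fibrations also
come from the rulings of a quadric, and Bremner \cite{Bremner} used
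elliptic $K3$ surfaces to study $3\times3$ magic squares with six square
entries. In dimension seven, the main tasks are to show that the fibres
point in enough directions and to find rational points from which all
these directions can be used. We do the first with Rado's theorem on
independent transversals, and the second by starting from Latin squares,
which are degenerate solutions of the problem. The passage to the
Hilbert property follows the method introduced for surfaces by Corvaja
and Zannier \cite{CZ} and extended by Demeio \cite{Demeio}. For other
non-unirational varieties of large dimension with this property, see
Gvirtz-Chen and Huang \cite{GH}.

In Section~\ref{sec:variety} we choose coordinates and establish the
basic geometry of $X$. Section~\ref{sec:fibrations} constructs the
fibrations and determines their tangent directions, and
Section~\ref{sec:latin} studies the fibres through a Latin square. Real
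density is proved in Section~\ref{sec:real} and the Hilbert property in
Section~\ref{sec:hilbert}. All calculations can be checked by hand.

\section{The variety of magic squares of squares}\label{sec:variety}

A $4\times4$ array will be called \emph{magic} if its four rows, four
columns and two diagonals have the same sum. Its entries need not be
distinct. We denote by $V$ the vector space of magic arrays.

\subsection{Coordinates adapted to the corners}
We label the four corners by $i\in\{1,2,3,4\}$ and the other twelve
cells by the ordered pairs $ij$ with $i\neq j$, as follows:
\begin{equation}\label{eq:labels}
N=\begin{pmatrix}
N_1&N_{43}&N_{34}&N_2\\
N_{24}&N_{32}&N_{41}&N_{13}\\
N_{42}&N_{14}&N_{23}&N_{31}\\
N_3&N_{21}&N_{12}&N_4
\end{pmatrix}.
\end{equation}
Note that these subscripts are not row and column numbers. They are
chosen so that each of $1,2,3,4$ occurs once as a first subscript in
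every row, column and diagonal. We write $N_c$ for the entry in an
arbitrary cell $c$, and we put
\[
\varphi_{ij}=N_{ij}-N_i .
\]

\begin{lem}\label{lem:linear}
An array is magic if and only if $\varphi_{ij}+\varphi_{ji}=0$ for all
$i<j$ and
\begin{equation}\label{eq:cycles}
\varphi_{12}+\varphi_{34}=\varphi_{14}-\varphi_{23},
\qquad
\varphi_{13}+\varphi_{24}=\varphi_{14}+\varphi_{23}.
\end{equation}
In particular $\dim V=8$, and
$N_1,N_2,N_3,N_4,\varphi_{12},\varphi_{13},\varphi_{34},\varphi_{24}$
are coordinates on $V$.
\end{lem}

\begin{proof}
Subtract $N_1+N_2+N_3+N_4$ from each of the ten line sums. The four
sides and the two diagonals give the six quantities
$\varphi_{ij}+\varphi_{ji}$. The third column and the second row give
\[
\varphi_{12}+\varphi_{23}+\varphi_{34}+\varphi_{41}
\qquad\text{and}\qquad
\varphi_{13}+\varphi_{32}+\varphi_{24}+\varphi_{41},
\]
and the two remaining lines give the same expressions with each pair
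reversed. If all ten quantities equal $\delta$, then the sum of the
twelve $\varphi_{ij}$ is $6\delta$ by the sides and diagonals, and
$4\delta$ by the rows. Hence the array is magic exactly when all ten
vanish.
\end{proof}

\begin{lem}\label{lem:arrangement}
Consider the sixteen linear forms $N_c$ on $V$.
\begin{enumerate}
\item Any three of them are linearly independent.
\item If $m$ of them span a space of dimension $r$, where
$1\leq r\leq7$, then $m<2r$.
\end{enumerate}
\end{lem}

\begin{proof}
Superimposing the array of first subscripts in \eqref{eq:labels} on its
transpose gives
\[
\begin{pmatrix}
(1,1)&(4,2)&(3,4)&(2,3)\\
(2,4)&(3,3)&(4,1)&(1,2)\\
(4,3)&(1,4)&(2,2)&(3,1)\\
(3,2)&(2,1)&(1,3)&(4,4)
\end{pmatrix},
\]
in which every pair occurs once. This identifies the cells with the
edges of the complete bipartite graph $K_{4,4}$. Replacing $(i,j)$ by
$s_i+t_j$ gives a magic array for all values of the $s_i$ and $t_j$.
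Hence the forms attached to the edges of a forest are independent. Any
three edges form a forest, which proves (1).

In (2), a spanning forest of the graph formed by the $m$ edges has at
most $r$ edges. After gluing its components at a vertex, we obtain a
simple bipartite graph on at most $r+1$ vertices. Thus
$m\leq(r+1)^2/4$, which is less than $2r$ for $1\leq r\leq5$.

A nonzero magic array has at least four nonzero entries. Indeed, if its
common sum is nonzero there is one in each row. Otherwise some column
contains two of them, and each of these has a further one in its row.
Therefore $m\leq12$ when $r=7$. When $r=6$ we can adjoin one form to
reach rank $7$, so $m\leq11$.
\end{proof}

\subsection{The squaring map}
Let $X\subset\PP^{15}$ be the scheme of arrays $x=(x_c)$ such that
$(x_c^2)$ is magic. By Lemma~\ref{lem:linear}, it is defined by the six
equations
\begin{equation}\label{eq:six}
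x_{ij}^2+x_{ji}^2=x_i^2+x_j^2\qquad(i<j)
\end{equation}
and the two equations \eqref{eq:cycles} with
$\varphi_{ij}=x_{ij}^2-x_i^2$. For example, in Euler's square
\eqref{eq:euler} the pair $12$ gives $8^2+77^2=68^2+37^2$.

Squaring the entries defines a finite morphism
\[
\sq\colon X\longrightarrow\PP(V)\simeq\PP^7
\]
of degree $2^{15}$. Its fibres are the orbits of the group $G$ of sign
changes of the coordinates. It is ramified, with index $2$, over the
union $\Delta$ of the sixteen hyperplanes $N_c=0$, and it is \'etale
elsewhere.

\begin{prop}\label{prop:geometry}
The variety $X$ is normal and geometrically irreducible of dimension
$7$. It has canonical singularities and trivial canonical class. In
particular, it is not unirational.
\end{prop}

\begin{proof}
Since $\sq$ is finite and surjective, $X$ is a complete intersection of
dimension $7$. Hence it is Cohen--Macaulay and geometrically connected,
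and its canonical class is trivial by adjunction. By the Jacobian
criterion, $x$ is singular exactly when the forms $N_c$ with $x_c=0$ are
linearly dependent on $V$. Lemma~\ref{lem:arrangement}(1) shows that the
singular locus has codimension at least $3$. So $X$ is normal, and
therefore geometrically irreducible.

The log canonical threshold of a hyperplane arrangement is the minimum
of $r/m$ over its nonempty intersections, where $r$ is the codimension
of the intersection and $m$ is the number of hyperplanes containing it
\cite{Mustata}. By Lemma~\ref{lem:arrangement}(2), the pair
$(\PP(V),\frac12\Delta)$ is Kawamata log terminal. This property is
preserved by finite crepant pullback \cite[Proposition~5.20]{KM}, and
$K_X=\sq^*(K_{\PP(V)}+\frac12\Delta)$. Thus $X$ is log terminal, and it
is canonical because $K_X$ is Cartier. A resolution of $X$ therefore
carries a nonzero regular $7$-form, which excludes unirationality.
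\end{proof}

\begin{prop}\label{prop:branched}
Let $Y\to X_\C$ be a finite surjective morphism of degree greater than
$1$, with $Y$ normal and irreducible. Then it is branched along a
divisor.
\end{prop}

\begin{proof}
Let $W=\PP(V)_\C\setminus\Delta$. By Zariski's theorem \cite{Zariski},
$\pi_1(W)$ is the fundamental group of a general plane section of $W$.
By Lemma~\ref{lem:arrangement}(1), this section is the complement of
sixteen lines of which no three are concurrent. The complement of a
nodal plane curve has abelian fundamental group \cite{Deligne}. Hence
$\pi_1(W)$ is abelian, and it is generated by sixteen meridians whose
product is $1$.

Suppose that $Y\to X_\C$ has no branch divisor. By purity it is \'etale
over the smooth locus, so $Y\to\PP(V)_\C$ restricts to a connected
\'etale cover of $W$. This cover is abelian, and each meridian acts with
order $2$. Its degree is thus at most $2^{15}=\deg(\sq)$, so $Y\to X_\C$
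has degree $1$.
\end{proof}

\section{Sixty-four genus-one fibrations}\label{sec:fibrations}

Let $X^\circ\subset X$ be the open set on which all sixteen coordinates
and all six sums $x_i^2+x_j^2$ are nonzero. It is smooth, and a real
point belongs to it as soon as its coordinates are nonzero. We denote by
$\mathcal P=\{12,13,14,23,24,34\}$ the set of pairs of corners.

\subsection{The fibrations}
Fix a subset $T\subset\mathcal P$. Put $\varepsilon_{ij}=-1$ for
$ij\in T$ and $\varepsilon_{ij}=1$ for $ij\notin T$. Let $B_T$ be the
variety of tuples $R=(R_{ij})_{ij\in\mathcal P}$ of orthogonal
$2\times2$ matrices with $\det R_{ij}=\varepsilon_{ij}$. It is a product
of six circles, so it is smooth and geometrically irreducible of
dimension $6$. For $R\in B_T$, the equations
\begin{equation}\label{eq:Lambda}
\begin{pmatrix}x_{ij}\\x_{ji}\end{pmatrix}
=R_{ij}\begin{pmatrix}x_i\\x_j\end{pmatrix}
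\qquad(ij\in\mathcal P)
\end{equation}
define a linear space $\Lambda_R\simeq\PP^3$ with coordinates
$x_1,\dots,x_4$. The equations \eqref{eq:six} hold identically on
$\Lambda_R$. Therefore
\[
C_R=X\cap\Lambda_R
\]
is an intersection of two quadrics in $\PP^3$. When it is a smooth
curve, it has genus one.

Conversely, let $x\in X^\circ$, and write
$R_{ij}=\left(\begin{smallmatrix}a&-\varepsilon_{ij}b\\
b&\varepsilon_{ij}a\end{smallmatrix}\right)$. Then \eqref{eq:Lambda} is
a linear system in $(a,b)$ with determinant $x_i^2+x_j^2\neq0$, and its
solution satisfies $a^2+b^2=1$ by \eqref{eq:six}. We obtain a morphism
over $\Q$
\[
\pi_T\colon X^\circ\longrightarrow B_T
\]
whose scheme-theoretic fibre over $R$ is $C_R\cap X^\circ$. We write
$C_T(x)=C_{\pi_T(x)}$. Changing the sign of $x_{ij}$ changes
$\varepsilon_{ij}$ and none of the other five signs. Hence $G$ permutes
the sixty-four fibrations $\pi_T$ transitively.

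Let $U_T$ be the set of $x\in X^\circ$ such that $C_T(x)$ is a smooth
curve and
\begin{equation}\label{eq:nontorsion}
m\,[H-4x]\neq0\quad\text{in }\operatorname{Pic}^0C_T(x)
\qquad(1\leq m\leq12),
\end{equation}
where $H$ is a hyperplane section. On the open set where $C_T(x)$ is a
smooth curve, the pointed curves $(C_T(x),x)$ form an elliptic scheme of
which $[H-4x]$ is a section. So $U_T$ is a Zariski open subset defined
over $\Q$. At each of its points, $\pi_T$ is a submersion. We show in
Section~\ref{sec:latin} that $U_T$ is nonempty.

\begin{lem}\label{lem:rank}
If $x\in U_T(\Q)$, then the elliptic curve $(C_T(x),x)$ has positive
rank over $\Q$. Its rational points are dense in the connected component
of $C_T(x)(\R)$ containing $x$.
\end{lem}

\begin{proof}
A rational torsion point of an elliptic curve over $\Q$ has order at
most $12$ \cite{Mazur}. Hence $[H-4x]$ has infinite order. Its double
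lies in the identity component of the real locus, which is a circle, and
generates a dense subgroup of it.
\end{proof}

\subsection{The tangent directions}
Let $x\in X^\circ(K)$, where $K$ is $\R$ or $\C$, and let $M=(x_c^2)$.
The differential of $\sq$ identifies the tangent space $T_xX$ with
$V/KM$, by $N_c=2x_c\,dx_c$. For $ij\in\mathcal P$, define two linear
forms on $V/KM$ by
\[
\alpha_{ij}=\frac{N_j}{M_j}-\frac{N_i}{M_i},
\qquad
\beta_{ij}=\frac{N_{ji}}{M_{ji}}-\frac{N_{ij}}{M_{ij}} .
\]

\begin{lem}\label{lem:kernel}
The kernel of $d\pi_T$ at $x$ is defined by the six equations
\[
x_{ij}x_{ji}\,\beta_{ij}=\varepsilon_{ij}\,x_ix_j\,\alpha_{ij}
\qquad(ij\in\mathcal P).
\]
\end{lem}

\begin{proof}
Let $R=\pi_T(x)$. A tangent vector lies in the kernel when
$(dx_{ij},dx_{ji})=R_{ij}(dx_i,dx_j)$ for all $ij\in\mathcal P$. A
vector in $K^2$ is determined by its scalar product and its determinant
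with the non-isotropic vector $(x_{ij},x_{ji})$. The scalar products of
the two sides agree, by differentiating \eqref{eq:six}. The determinants
agree when
\[
x_{ij}\,dx_{ji}-x_{ji}\,dx_{ij}
=\varepsilon_{ij}(x_i\,dx_j-x_j\,dx_i),
\]
which is the stated equation divided by $2$.
\end{proof}

\begin{prop}\label{prop:span}
Let $x\in X^\circ(K)$ and let $\eta$ be a nonzero linear form on $T_xX$.
There is a subset $T\subset\mathcal P$ such that the kernel of $d\pi_T$
at $x$ is a line on which $\eta$ does not vanish.
\end{prop}

\begin{proof}
For a nonempty subset $J\subset\mathcal P$, let $d(J)$ be the dimension
of the span of the forms $\alpha_{ij}$ and $\beta_{ij}$ with $ij\in J$.
We claim that
\begin{equation}\label{eq:surplus}
d(J)\geq|J|+1 .
\end{equation}
The forms $\alpha_{ij}$ involve only $N_1,\dots,N_4$. Modulo these four
coordinates,
\[
\beta_{ij}\equiv
-\Bigl(\frac1{M_{ij}}+\frac1{M_{ji}}\Bigr)\varphi_{ij}
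=-\frac{M_i+M_j}{M_{ij}M_{ji}}\,\varphi_{ij},
\]
and the coefficient is nonzero. Hence $d(J)\geq a(J)+b(J)$, where $a(J)$
and $b(J)$ are the ranks of $(\alpha_{ij})_{ij\in J}$ and of
$(\varphi_{ij})_{ij\in J}$.

We have $a(J)\geq1$. If $|J|\geq4$, then $J$ is a connected graph on the
four corners, and $a(J)=3$. Every nonzero combination of the two
relations \eqref{eq:cycles} involves at least four of the
$\varphi_{ij}$, so $b(J)\geq\min(|J|,3)$. Also $b(\mathcal P)=4$. Thus
$d(J)$ is at least $|J|+1$ for $|J|\leq3$, at least $6$ for
$|J|\in\{4,5\}$, and at least $7$ for $|J|=6$. This proves
\eqref{eq:surplus}.

Rado's theorem \cite{Rado} states that finitely many finite sets of
vectors admit linearly independent representatives, one from each set,
provided that the union of any $k$ of the sets spans a space of
dimension at least $k$. We apply it in $T_x^*X/K\eta$ to the six sets
\[
\{\,x_{ij}x_{ji}\beta_{ij}-x_ix_j\alpha_{ij},\
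x_{ij}x_{ji}\beta_{ij}+x_ix_j\alpha_{ij}\,\}.
\]
Each has the same span as $\{\alpha_{ij},\beta_{ij}\}$, so the
hypothesis follows from \eqref{eq:surplus}. We obtain signs
$\varepsilon_{ij}$ for which $\eta$ and the six equations of
Lemma~\ref{lem:kernel} are linearly independent. Since $\dim T_xX=7$,
the result follows.
\end{proof}

\section{The fibres through a Latin square}\label{sec:latin}

The variety $X$ contains the linear space
\[
L\colon\quad x_{ij}=x_i\quad\text{for all }i\neq j ,
\]
which is isomorphic to $\PP^3$ over $\Q$. Its points are Latin squares
with at most four different entries. Although none of them solves the
original problem, they supply the rational points from which we start.
Put $L^\circ=L\cap X^\circ$, and for a point of $L^\circ$ with corners
$a_1,\dots,a_4$ put
\[
\rho_i=a_i^{-2}.
\]
We use the four subsets
\begin{align*}
T_1&=\{14,23,12,13\}, & T_2&=\{14,23,12,24\},\\
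T_3&=\{14,23,34,13\}, & T_4&=\{14,23,34,24\}.
\end{align*}
The permutations $(12)(34)$, $(13)(24)$ and $(14)(23)$, applied to all
subscripts, preserve the system of equations in Lemma~\ref{lem:linear}.
They therefore define automorphisms of $X$. These preserve $L^\circ$ and
carry $\pi_{T_1}$ to $\pi_{T_2}$, $\pi_{T_3}$ and $\pi_{T_4}$,
respectively.

\subsection{A class of infinite order}

\begin{prop}\label{prop:nontorsion}
A general point $x$ of $L$ belongs to $U_{T_k}$ for $1\leq k\leq4$, and
no two corner coordinates have a common zero on $C_{T_1}(x)$. Moreover,
$U_T$ is nonempty for every $T\subset\mathcal P$.
\end{prop}

\begin{proof}
By the automorphisms above and the action of $G$, it is enough to treat
$T_1$. Let $x\in L^\circ$ have corners $a_1,\dots,a_4$, and let
$R=\pi_{T_1}(x)$. Then $R_{24}$ and $R_{34}$ are the identity, while for
$ij\in T_1$ the matrix $R_{ij}$ is the reflection fixing $(a_i,a_j)$.
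Introduce coordinates $u_i$ on $\Lambda_R$ by $x_i=a_iu_i$. For
$ij\in T_1$ we have, on $\Lambda_R$,
\[
x_{ij}=a_i\Bigl(2\,\frac{\rho_ju_i+\rho_iu_j}{\rho_i+\rho_j}-u_i\Bigr),
\]
and hence $x_{ij}^2-x_i^2=4q_{ij}$, where
\[
q_{ij}=\frac{(\rho_ju_i+\rho_iu_j)(u_j-u_i)}{(\rho_i+\rho_j)^2}.
\]
By \eqref{eq:cycles}, the pointed curve $(C_{T_1}(x),x)$ is therefore
\[
D_\rho\colon\quad q_{13}-q_{12}=2q_{23},\qquad q_{12}+q_{13}=2q_{14},
\]
with the marked point $o=(1:1:1:1)$.

This family is defined for every $\rho\in\mathbb A^4$ with
$\rho_i+\rho_j\neq0$ for $ij\in T_1$. Consider the conditions that
$D_\rho$ is a smooth curve, that $m[H-4o]\neq0$ for $1\leq m\leq12$, and
that no two of the $u_i$ have a common zero on $D_\rho$. Together they
define a Zariski open set of parameters. Since the map
$(a_i)\mapsto(a_i^{-2})$ is dominant, it suffices to find one parameter
in this open set, and that parameter need not come from a point of $L$.
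We take
\[
\rho=(1,0,-2,1).
\]
Then
\[
q_{12}=u_2(u_2-u_1),\quad
q_{13}=(u_3-2u_1)(u_3-u_1),\quad
2q_{23}=u_2(u_2-u_3),\quad
4q_{14}=u_4^2-u_1^2 .
\]
The first equation of $D_\rho$ is a smooth conic in $u_1,u_2,u_3$, with
the parametrization
\begin{equation}\label{eq:conic}
u_1=t^2-t-2,\qquad u_2=t^2-t,\qquad u_3=t^2-3t-2 .
\end{equation}
On it, $q_{12}=2t(t-1)$ and $q_{13}=2t(t-1)(t+2)$. The second equation
becomes
\begin{equation}\label{eq:quartic}
u_4^2=t^4+2t^3+5t^2-8t+4=(t^2+t+2)^2-12t .
\end{equation}
The birational substitution $z=\frac12(u_4+t^2+t+2)$, $y=tz$ transforms
\eqref{eq:quartic} into
\[
E\colon\quad y^2+zy-3y=z^3-2z^2 ,
\]
which has discriminant $612$. So the quartic is squarefree, and $D_\rho$
is a smooth double cover of the conic.

Let $\infty_\pm$ be the two points above $t=\infty$, at which
$u_4/t^2=\pm1$. Then $o=\infty_+$, and the plane $u_1=u_2$ cuts out
$2\infty_++2\infty_-$. Thus
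\[
[H-4o]=2[\infty_--\infty_+].
\]
On $E$, the point $\infty_+$ is the origin and $\infty_-$ is
$(z,y)=(0,3)=-P$, where $P=(0,0)$. The chord and tangent construction
gives
\[
2P=(2,1),\qquad
3P=\Bigl(\frac34,\frac{15}8\Bigr),\qquad
-3P=\Bigl(\frac34,\frac38\Bigr).
\]
On a Weierstrass model with integer coefficients, a rational torsion
point of order greater than $2$ has integer coordinates
\cite[Theorem~VIII.7.1]{Silverman}. Hence $3P$ has infinite order, and
so does $[H-4o]$.

Finally, the three polynomials \eqref{eq:conic} have six distinct real
roots. The quartic \eqref{eq:quartic} equals $(t^2+t)^2+(2t-2)^2$ and
has no real root. No $u_i$ vanishes at $\infty_\pm$. So no two of the
$u_i$ have a common zero on $D_\rho$.
\end{proof}

\subsection{Four independent directions}

\begin{prop}\label{prop:normal}
At a general point $x$ of $L$, the space $T_xX$ is spanned by $T_xL$ and
the tangent lines of the four curves $C_{T_k}(x)$.
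\end{prop}

\begin{proof}
We may assume that $x\in U_{T_k}$ for all $k$. The subspace $T_xL$ of
$V/KM$ is defined by the vanishing of all the $\varphi_{ij}$. By
Lemma~\ref{lem:linear},
$(\varphi_{12},\varphi_{13},\varphi_{34},\varphi_{24})$ are coordinates
on $T_xX/T_xL$.

At $x$ we have $x_{ij}x_{ji}=x_ix_j$ and
$\beta_{ij}=\alpha_{ij}-(\rho_i+\rho_j)\varphi_{ij}$. So the equations
of Lemma~\ref{lem:kernel} become
\[
\varphi_{ij}=0\quad(ij\notin T),
\qquad
(\rho_i+\rho_j)\varphi_{ij}=2\alpha_{ij}\quad(ij\in T).
\]
Take $T=T_1$. A solution with all $\varphi_{ij}=0$ has
$\alpha_{12}=\alpha_{13}=\alpha_{14}=0$, and is zero in $V/KM$. Thus the
tangent line of $C_{T_1}(x)$ has nonzero image in $T_xX/T_xL$. On this
line $\varphi_{24}=\varphi_{34}=0$, so \eqref{eq:cycles} gives
$\varphi_{12}=\varphi_{14}-\varphi_{23}$ and
$\varphi_{13}=\varphi_{14}+\varphi_{23}$. The identity
$\alpha_{12}+\alpha_{23}=\alpha_{13}$ now reads
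\[
(\rho_2-\rho_3)\varphi_{14}=2\rho_1\varphi_{23}.
\]
Put $e=\rho_1-\rho_4$ and $f=\rho_2-\rho_3$. Then
$(\varphi_{14},\varphi_{23})$ is proportional to $(2\rho_1,f)$. Applying
the three permutations, the corresponding vectors for $T_2$, $T_3$ and
$T_4$ are $(e,2\rho_2)$, $(e,-2\rho_3)$ and $(2\rho_4,-f)$. By
\eqref{eq:cycles}, the images of the four tangent lines are spanned by
the rows of
\[
\begin{pmatrix}
2\rho_1-f&2\rho_1+f&0&0\\
e-2\rho_2&0&0&e+2\rho_2\\
0&e-2\rho_3&e+2\rho_3&0\\
0&0&2\rho_4+f&2\rho_4-f
\end{pmatrix}.
\]
With $A=4\rho_1\rho_4-f^2$ and $A'=e^2-4\rho_2\rho_3$, the determinant
is
\[
(A+2ef)(A'+2ef)-(A-2ef)(A'-2ef)
=4ef\bigl((\rho_1+\rho_4)^2-(\rho_2+\rho_3)^2\bigr),
\]
which is not identically zero.
\end{proof}

\section{Density in the real locus}\label{sec:real}

Let $\mathcal C$ be the closure of $X(\Q)$ in $X(\R)$. We first pass
from the rational points in Lemma~\ref{lem:rank} to their limits.

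\begin{lem}\label{lem:saturation}
If $x\in\mathcal C\cap U_T(\R)$, then $\mathcal C$ contains the
connected component of $C_T(x)(\R)$ through $x$.
\end{lem}

\begin{proof}
Choose rational points $x^{(n)}$ converging to $x$. For large $n$ they
lie in $U_T$, so $\mathcal C$ contains the component of
$C_T(x^{(n)})(\R)$ through $x^{(n)}$, by Lemma~\ref{lem:rank}. The
family of curves $C_R$ is smooth and proper over a neighbourhood of
$\pi_T(x)$. By Ehresmann's theorem, its real points form a trivial fibre
bundle over a small ball around $\pi_T(x)$ in $B_T(\R)$. Hence each
point of the component through $x$ is a limit of points of the
components through the $x^{(n)}$.
\end{proof}

\begin{thm}\label{thm:real}
The set $X(\Q)$ is dense in $X(\R)$. In particular, it is Zariski dense
in $X$.
\end{thm}

\begin{proof}
We first show that $\mathcal C$ has an interior point in $X^\circ(\R)$.
Since $L\simeq\PP^3$ over $\Q$, we have $L(\R)\subset\mathcal C$. Choose
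$x\in L(\R)$ satisfying the conclusions of
Propositions~\ref{prop:nontorsion} and \ref{prop:normal}. On a small
neighbourhood of $x$, contained in all four sets $U_{T_k}(\R)$, choose
smooth vector fields spanning the lines $\ker d\pi_{T_k}$. Let
$\Phi_k^s$ be their local flows. These flows preserve $\mathcal C$, by
Lemma~\ref{lem:saturation}. The map
\[
(y,s_1,\dots,s_4)\longmapsto
\Phi_1^{s_1}\circ\Phi_2^{s_2}\circ\Phi_3^{s_3}\circ\Phi_4^{s_4}(y),
\]
defined near $(x,0)$ in $L(\R)\times\R^4$, therefore takes values in
$\mathcal C$. Its differential at $(x,0)$ is invertible by
Proposition~\ref{prop:normal}. So $\mathcal C$ contains a neighbourhood
of $x$.

Next, let $Z$ be the complement in $X$ of the intersection of all
sixty-four sets $U_T$, with its reduced structure. It is a proper closed
subset, by Propositions~\ref{prop:geometry} and \ref{prop:nontorsion}.
At a real point outside $Z$, all the kernels $\ker d\pi_T$ are lines,
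and by Proposition~\ref{prop:span} seven of them span the tangent space.
If this point lies in $\mathcal C$, then composing the seven
corresponding flows shows that a neighbourhood of it lies in
$\mathcal C$. Consequently,
\begin{equation}\label{eq:clopen}
\mathcal C\setminus Z(\R)\ \text{ is open and closed in }\
X(\R)\setminus Z(\R).
\end{equation}

It remains to cross $Z$. Let $\Omega\subset X^\circ(\R)$ be the set of
points represented by an array with positive entries. The map $\sq$
identifies $\Omega$ with the convex set of positive magic arrays of
common sum $1$, so $\Omega$ is a connected manifold of dimension $7$.
Let $Z'$ be the union of the singular locus of $Z$ and of its components
of dimension at most $5$. Since $Z'(\R)$ is a closed semialgebraic set
of dimension at most $5$, the set $\Omega'=\Omega\setminus Z'(\R)$ is
connected and dense in $\Omega$.

Let $\mathcal O$ be the set of points of $\Omega'$ which are interior to
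$\mathcal C$. It is open. It is nonempty by the first paragraph, because
$\mathcal C$ is stable under $G$. We claim that it is closed in
$\Omega'$. Let $x\in\Omega'$ be a limit of points of $\mathcal O$. If
$x\notin Z$, then $x\in\mathcal O$ by \eqref{eq:clopen}. Otherwise
$Z(\R)$ is a smooth hypersurface near $x$, with a local equation $g=0$.
By Proposition~\ref{prop:span}, applied to $\eta=dg$, there is a $T$
such that $(g,\pi_T)$ is a local diffeomorphism at $x$. It identifies a
neighbourhood of $x$ with a product
\[
(-\delta,\delta)\times\mathcal B,
\]
where $\mathcal B$ is a ball in $B_T(\R)$, in such a way that $Z(\R)$
corresponds to $\{0\}\times\mathcal B$.

This neighbourhood meets the open set $\mathcal O$. Hence one of its two
halves, say $(0,\delta)\times\mathcal B$, meets $\mathcal C$. By
\eqref{eq:clopen}, that half is contained in $\mathcal C$, and it is
contained in $U_T(\R)$ since it avoids $Z$. For each $R\in\mathcal B$,
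the segment $(-\delta,\delta)\times\{R\}$ is thus a connected subset of
$C_R(\R)$ which meets $\mathcal C\cap U_T(\R)$. By
Lemma~\ref{lem:saturation}, it lies in $\mathcal C$. So the whole
neighbourhood lies in $\mathcal C$, and $x\in\mathcal O$.

We conclude that $\mathcal O=\Omega'$, and hence
$\Omega\subset\mathcal C$. Adding a small positive constant to every
entry of a nonnegative magic array gives a positive one. Thus the
closure of $\Omega$ contains every point of $X(\R)$ with nonnegative
coordinates, and the action of $G$ gives $\mathcal C=X(\R)$. Zariski
density follows because the real points of a proper closed subset have
dimension at most $6$.
\end{proof}

The last paragraph also shows that the manifold $X^\circ(\R)$ is dense
in $X(\R)$. Hence the real points of any proper Zariski closed subset
are nowhere dense in $X(\R)$.

\begin{coro}\label{cor:approx}
Every real magic array with nonnegative entries is a limit of magic
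arrays whose entries are sixteen distinct squares of nonzero rational
numbers. In particular, given any $4\times4$ magic square of distinct
positive integers, there is a magic square of distinct perfect squares
whose entries are arranged in the same order of size.
\end{coro}

\begin{proof}
By Lemma~\ref{lem:arrangement}(1), each of the conditions $x_c=0$ and
$x_c^2=x_{c'}^2$, where $c\neq c'$, defines a proper closed subset of
$X$. By Theorem~\ref{thm:real}, the rational points avoiding all of them
are dense in $X(\R)$. Their rational representatives are then dense in
the real affine cone over $X$, which gives the first assertion. The
second follows by taking a close enough approximation and clearing
denominators.
\end{proof}

\section{The Hilbert property}\label{sec:hilbert}

By a \emph{cover} we mean a finite surjective morphism $h\colon Y\to X$
over $\Q$, of degree at least $2$, with $Y$ normal and geometrically
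irreducible. A subset of $X(\Q)$ is \emph{thin} if it is contained in
the union of a proper Zariski closed subset and of the sets $h(Y(\Q))$
for finitely many covers. The \emph{Hilbert property} is the assertion
that $X(\Q)$ is not thin; see \cite[Chapter~3]{Serre}.

\subsection{Ramification along the fibres}
Let $B_T^{\mathrm{sm}}\subset B_T$ be the open set over which $C_R$ is a
smooth curve. It is nonempty by Proposition~\ref{prop:nontorsion}. Put
\[
\mathcal X_T=\{(x,R):R\in B_T^{\mathrm{sm}},\ x\in C_R\}.
\]
This variety is smooth and geometrically irreducible. The projection
$p_T\colon\mathcal X_T\to X$ is birational, and its restriction to
$p_T^{-1}(X^\circ)$ is an open immersion. We call a prime divisor of
$X_\C$ \emph{horizontal for $T$} if it is the closure of the image of a
prime divisor of $(\mathcal X_T)_\C$ which dominates $B_T$. Since $X$ is
normal, these two divisors define the same valuation of $\C(X)$.

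\begin{prop}\label{prop:horizontal}
Every prime divisor $D$ of $X_\C$ is horizontal for some $T$.
\end{prop}

\begin{proof}
Suppose first that $D$ meets $X^\circ$. Choose a smooth point $x$ of $D$
in $X^\circ$, and apply Proposition~\ref{prop:span} to a linear form
with kernel $T_xD$. For the resulting $T$, the restriction of $\pi_T$ to
$D$ is \'etale at $x$, and hence dominant. So $D$ is horizontal for $T$.

Otherwise $\sq(D)$ is one of the hyperplanes $N_c=0$ or $N_i+N_j=0$. The
prime divisors above this hyperplane form one orbit of $G$, and $G$
permutes the fibrations. It is therefore enough to find one of them
which is horizontal for $T_1$. Let $\ell$ be the linear form $x_c$ or
$x_i+\sqrt{-1}\,x_j$, respectively. It has a zero on every curve $C_R$,
so its zero divisor on $(\mathcal X_{T_1})_\C$ has a component
$\widetilde D$ dominating $B_{T_1}$.

By Proposition~\ref{prop:nontorsion}, for $R$ in a nonempty open subset
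of $B_{T_1}$, none of the six vectors $(x_i,x_j)$ vanishes anywhere on
$C_R$. An orthogonal $2\times2$ matrix of given determinant is
determined by its value on one nonzero vector, since the identity is the
only element of $\mathrm{SO}_2(\C)$ with eigenvalue $1$. Thus $p_{T_1}$
is injective over this open subset. The closure of
$p_{T_1}(\widetilde D)$ is therefore a prime divisor contained in
$\ell=0$, and it lies above the given hyperplane.
\end{proof}

For a cover $h\colon Y\to X$, let $Y_T$ be the normalization of
$\mathcal X_T$ in the function field of $Y$. There is a morphism
$Y_T\to Y$ lying over $p_T$, and over $p_T^{-1}(X^\circ)$ the variety
$Y_T$ is the pullback of $Y$. The generic fibre of $Y_T\to B_T$ is an
irreducible smooth projective curve. Its geometric components are
conjugate, so they have a common genus. We say that $h$ is
\emph{$T$-unramified} if this curve is \'etale over the generic fibre of
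$\mathcal X_T$, and \emph{$T$-ramified} otherwise. In the second case
the common genus is at least $2$, by the Riemann--Hurwitz formula.

It follows that for all $R$ in a nonempty open subset of
$B_T^{\mathrm{sm}}$, the fibre $Y_{T,R}$ is smooth and:
\begin{enumerate}
\item[(a)] if $h$ is $T$-unramified, then $Y_{T,R}\to C_R$ is \'etale;
\item[(b)] if $h$ is $T$-ramified, then every geometric component of
$Y_{T,R}$ has genus at least $2$.
\end{enumerate}

\begin{coro}\label{cor:ramified}
Every cover is $T$-ramified for some $T$.
\end{coro}

\begin{proof}
It has a branch divisor by Proposition~\ref{prop:branched}, and this
divisor is horizontal for some $T$ by
Proposition~\ref{prop:horizontal}.
\end{proof}

\subsection{Removing a thin set}
We can now carry out the argument of \cite{CZ,Demeio} in the real
topology.

\begin{thm}\label{thm:hilbert}
The complement in $X(\Q)$ of any thin set is dense in $X(\R)$. In
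particular, $X$ has the Hilbert property over $\Q$.
\end{thm}

\begin{proof}
Proper closed subsets are nowhere dense in $X(\R)$. It is therefore
enough to prove, for any covers $h_\nu\colon Y_\nu\to X$ with
$1\leq\nu\leq m$, that
\[
\mathcal A=X(\Q)\setminus\bigcup_{\nu=1}^m h_\nu(Y_\nu(\Q))
\]
is dense. We use induction on $m$. The case $m=0$ is
Theorem~\ref{thm:real}.

Let $m\geq1$. By Corollary~\ref{cor:ramified}, there is a $T$ for which
$h_m$ is $T$-ramified. Let $I$ be the set of $\nu$ such that $h_\nu$ is
$T$-unramified, so that $|I|<m$. Consider the points $x\in U_T(\Q)$ such
that $x\notin h_\nu(Y_\nu(\Q))$ for $\nu\in I$, and such that (a) and
(b) hold for all $m$ covers at $R=\pi_T(x)$. By the induction
hypothesis, these points are dense in $X(\R)$. We show that each of them
is a limit of points of $\mathcal A$.

Fix such an $x$, and let $E$ be the elliptic curve $C_R$ with origin
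$x$. Let $d$ be the product of the integers $(\deg h_\nu)!$, and put
$\Gamma=d\,E(\Q)$. This group is infinite by Lemma~\ref{lem:rank}.

Let $\nu\in I$, and let $F$ be a connected component of $(Y_\nu)_{T,R}$
having a rational point. Then $F$ is geometrically connected, and by (a)
the map $F\to E$ is an isogeny followed by a translation. Its degree
divides $d$. By the dual isogeny, the image of $F(\Q)$ is a union of
cosets of $\Gamma$. This image does not contain the origin, because
$x\notin h_\nu(Y_\nu(\Q))$. Hence it is disjoint from $\Gamma$.

For $\nu\notin I$, the curve $(Y_\nu)_{T,R}$ has finitely many rational
points, by (b) and Faltings' theorem \cite{Faltings}.

All but finitely many points of $E$ lie in $X^\circ$. Such a point lifts
to $Y_\nu(\Q)$ only if it lifts to $(Y_\nu)_{T,R}(\Q)$. Thus all but
finitely many points of $\Gamma$ belong to $\mathcal A$. An infinite
subgroup of the compact group $E(\R)$ accumulates at the origin, so $x$
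is a limit of points of $\mathcal A$.
\end{proof}

\begin{rem}
The construction rests on the four-term relations \eqref{eq:six}. They
arise because, in order four, the sum of the corners equals the common
sum of the lines. We do not know a substitute for them in higher order,
and we do not know whether $X_n(\Q)$ is Zariski dense for
$5\leq n\leq8$.
\end{rem}

\begin{thebibliography}{BTVA22}

\bibitem[AS26]{AuelSinger}
A.~Auel and B.~Singer,
\emph{The algebraic geometry of $3\times3$ magic squares of squares},
arXiv:2609.09351 (2026).

\bibitem[Boy05]{Boyer}
C.~Boyer,
\emph{Some notes on the magic squares of squares problem},
Math. Intelligencer \textbf{27} (2005), no.~2, 52--64.

\bibitem[Bre01]{Bremner}
A.~Bremner,
\emph{On squares of squares. II},
Acta Arith. \textbf{99} (2001), 289--308.

\bibitem[BTVA22]{BTVA}
N.~Bruin, J.~Thomas and A.~V\'arilly-Alvarado,
\emph{Explicit computation of symmetric differentials and its
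application to quasihyperbolicity},
Algebra Number Theory \textbf{16} (2022), 1377--1405.

\bibitem[CZ17]{CZ}
P.~Corvaja and U.~Zannier,
\emph{On the Hilbert property and the fundamental group of algebraic
varieties},
Math. Z. \textbf{286} (2017), 579--602.

\bibitem[Del81]{Deligne}
P.~Deligne,
\emph{Le groupe fondamental du compl\'ement d'une courbe plane n'ayant
que des points doubles ordinaires est ab\'elien (d'apr\`es W.~Fulton)},
S\'eminaire Bourbaki, exp.~543, Lecture Notes in Math. \textbf{842},
Springer, 1981, 1--10.

\bibitem[Dem18]{Demeio}
J.~L. Demeio,
\emph{Elliptic fibrations and the Hilbert property},
arXiv:1808.09808 (2018).

\bibitem[Fal83]{Faltings}
G.~Faltings,
\emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern},
Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Flo24]{Flores}
D.~Flores,
\emph{Existence of $K$-multimagic squares and magic squares of $k$th
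powers with distinct entries},
arXiv:2411.01091 (2024).

\bibitem[GH22]{GH}
D.~Gvirtz-Chen and Z.~Huang,
\emph{Rational curves and the Hilbert property on Jacobian Kummer
varieties},
arXiv:2205.04364 (2022).

\bibitem[HF26]{Householder}
\emph{Householder families of proper Euler magic matrices},
preprint, arXiv:2612.14690 (2026).

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge University Press,
1998.

\bibitem[LMvL10]{LMvL}
A.~Logan, D.~McKinnon and R.~van Luijk,
\emph{Density of rational points on diagonal quartic surfaces},
Algebra Number Theory \textbf{4} (2010), 1--20.

\bibitem[Maz77]{Mazur}
B.~Mazur,
\emph{Modular curves and the Eisenstein ideal},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem[M\"ul26]{Muller}
P.~M\"uller,
\emph{On Euler's magic matrices of sizes $3$ and $8$},
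Acta Arith. \textbf{222} (2026), no.~1; arXiv:2504.16260.

\bibitem[Mus06]{Mustata}
M.~Musta\c{t}\u{a},
\emph{Multiplier ideals of hyperplane arrangements},
Trans. Amer. Math. Soc. \textbf{358} (2006), 5015--5023.

\bibitem[Rad42]{Rado}
R.~Rado,
\emph{A theorem on independence relations},
Quart. J. Math. Oxford \textbf{13} (1942), 83--89.

\bibitem[RY24]{RomeYamagishi}
N.~Rome and S.~Yamagishi,
\emph{On the existence of magic squares of powers},
arXiv:2406.09364 (2024).

\bibitem[Ser08]{Serre}
J.-P. Serre,
\emph{Topics in Galois theory}, 2nd ed., A~K Peters, 2008.

\bibitem[Sil09]{Silverman}
J.~H. Silverman,
\emph{The arithmetic of elliptic curves}, 2nd ed.,
Graduate Texts in Math. \textbf{106}, Springer, 2009.

\bibitem[SD68]{SD}
H.~P.~F. Swinnerton-Dyer,
\emph{$A^4+B^4=C^4+D^4$ revisited},
J. London Math. Soc. \textbf{43} (1968), 149--151.

\bibitem[VA21]{VA}
A.~V\'arilly-Alvarado,
\emph{The geometric disposition of Diophantine equations},
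Notices Amer. Math. Soc. \textbf{68} (2021), 1291--1300.

\bibitem[Zar37]{Zariski}
O.~Zariski,
\emph{A theorem on the Poincar\'e group of an algebraic hypersurface},
Ann. of Math. (2) \textbf{38} (1937), 131--141.

\end{thebibliography}

\end{document}
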